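\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,array,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Lq}{\mathfrak q}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lb}{\mathfrak b}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\title{Homogeneous submanifolds of arbitrary co-index of extrinsic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

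\begin{document}

\begin{abstract}
Gorodski and Olmos showed that a full irreducible compact homogeneous Euclidean submanifold with co-index of extrinsic symmetry one and codimension greater than three is an orbit of an s-representation. We extend this to every co-index $k$, allowing symmetries of any order.
\begin{itemize}
\item General bounds: apart from a summand on which all the symmetries act trivially, a submanifold which is not such an orbit has codimension at most $k^2+k+1$, and its group has cohomogeneity at most $\max\{2k+1,3k-4\}$.
\item Exact threshold: for principal orbits with no such summand, the largest possible codimension is $3$, $4$, $6$ for $k=1$, $2$, $3$, and $3k-4$ for $k\geq4$.
\item Orbits of s-representations: an irreducible orbit of rank $r$ has co-index at least $\lfloor r^2/4\rfloor$, and this is sharp.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

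Let $M$ be a submanifold of a Euclidean space and let $p\in M$. Consider the ambient isometries $\sigma$ with $\sigma^2=1$ that leave $M$ invariant and are the identity on $p+\nu_pM$. The least dimension of the fixed space of such a $\sigma$ in $T_pM$ is the \emph{co-index of extrinsic symmetry} of $M$ at $p$. The compact submanifolds of co-index zero are the symmetric ones, which by work of Ferus~\cite{Fe} are \emph{s-orbits}, that is, orbits of isotropy representations of semisimple symmetric spaces (\emph{s-representations}).

The co-index was introduced by Gorodski and Olmos~\cite{GO1}, who proposed to organize submanifolds according to it and treated the \emph{almost symmetric} case of co-index one. By their structure theorem~\cite[Theorem~2.1(a),(b)]{GO1}, a full irreducible compact homogeneous almost symmetric submanifold of dimension at least two either has codimension at most three or is an s-orbit of rank at most two. They later described the inhomogeneous almost symmetric submanifolds~\cite{GO2}. We know of no corresponding result for higher co-index.

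The goal of this paper is to extend both alternatives of that theorem to arbitrary co-index. The argument in~\cite{GO1} uses that the image of the slice representation has codimension at most one in the normal holonomy group. This has no evident analogue when there are several fixed directions, since they may generate a large Lie algebra. We use instead that commutators of shape operators determine the moment map of the action, and that any linear space of symmetric matrices has a kind of root decomposition.

There is a closely related line of work on principal orbits. Gorodski, Olmos and Tojeiro~\cite{GOT} for $k=1$, and Gorodski and Lytchak~\cite{GL} for $k\leq6$, proved that a non-polar irreducible representation of a compact connected group with non-trivial copolarity $k$ has cohomogeneity $k+2$. The relation between the two invariants in general is posed as a question in~\cite{GL}. For a principal orbit, the number $k$ defined below is an upper bound for the copolarity. Our estimates are weaker than theirs where both apply, but they hold for all $k$ and cover reducible representations and singular orbits.

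\section{Main results}

Let $K$ be a compact subgroup of $O(V)$ and let $M=Kp$ be a connected orbit. Denote by $H$ the kernel of the slice representation $K_p\to O(\nu_pM)$, put
\[ k=\dim\,(T_pM)^H, \]
and let $V_0$ be the largest $K$-invariant subspace of $V$ that is pointwise fixed by $H$. If $K$ is the group of all isometries preserving $M$, then $k$ is at most the co-index of extrinsic symmetry. Note that $V_0=0$ if $K$ acts irreducibly and $k<\dim M$.

\begin{thm}\label{thm:main}
Assume that $M$ is full, irreducible, of dimension at least two, and not an s-orbit. Then:
\begin{enumerate}
\item $k\geq1$, and $V_0=0$ if $k=1$.
\item $\codim M\leq k^2+k+1+\dim V_0$.
\item The cohomogeneity of $K$ on $V$ is at most $\max\{2k+1,\;3k-4+\dim V_0\}$.
\item If $M$ is a principal orbit and $k\geq2$, then $\codim M\leq\max\{2k,\;3k-4+\dim V_0\}$.
\end{enumerate}
\end{thm}

The case $k\leq1$ of (a) and (b) contains~\cite[Theorem~2.1(a)]{GO1}. The next result shows that (d) is optimal for every $k$, and that the term $\dim V_0$ cannot be dropped once $k\geq2$.

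\begin{thm}\label{thm:sharp}
Among the principal orbits as in Theorem~\ref{thm:main} with $V_0=0$, the largest codimension is as follows:
\[ \begin{array}{c|cccc}
k & 1 & 2 & 3 & \geq4\\ \hline
\codim M & 3 & 4 & 6 & 3k-4
\end{array} \]
Moreover, for all $k\geq2$ and $m\geq1$ there is a principal orbit as in Theorem~\ref{thm:main} with $\dim V_0=2m$ and codimension $3k-4+2m$. All these values are attained by orbits for which $(T_pM)^H$ is the fixed space of a single involution in $H$.
\end{thm}

Finally we consider s-orbits. The \emph{rank} of a submanifold is the maximal number of linearly independent, locally defined, parallel normal fields.

\begin{thm}\label{thm:rank}
A full irreducible s-orbit of rank $r$ has co-index of extrinsic symmetry at least $\lfloor r^2/4\rfloor$. Equality occurs for every $r$.
\end{thm}

In co-index one this says $r\leq2$, which is~\cite[Theorem~2.1(b)]{GO1}.

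Two questions about non-principal orbits remain open. We do not know whether the quadratic bound in Theorem~\ref{thm:main}(b) can be replaced by a linear one. Also, when $V_0=0$, the bound in (c) is attained for $k=1$ and all $k\geq5$, but may be too large by one for $k=2$, $3$, $4$.

\section{Preliminaries}\label{prelim}

A submanifold is \emph{full} if it lies in no proper affine subspace, and \emph{irreducible} if it is not an extrinsic product. In sections~\ref{prelim} to~\ref{sec:gen}, $G$ is a compact connected subgroup of $SO(V)$, $M=Gp$, $T=T_pM$ and $\nu=\nu_pM$. For $Z\in\Lg$ and $\xi\in\nu$, the tangential component of $Z\xi$ is $-A_\xi Zp$, where $A$ is the shape operator. We write $\Lambda(Z)\xi$ for the normal component. For $u$, $v\in V$ define $\mu(u,v)\in\Lg^*$ by
\[ \mu(u,v)(Z)=\langle Zu,v\rangle. \]

\subsection{Normal holonomy and rank rigidity}

We shall use the following known results (see also~\cite{BCO}).

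\begin{thm}\label{thm:known}
Let $M=Gp$ be full, irreducible and of dimension at least two.
\begin{enumerate}
\item \cite{O2} Every parallel normal field on $M$ is $G$-equivariant. If $M$ has rank at least two, then it is an s-orbit.
\item \cite{O1} The restricted normal holonomy group acts on the orthogonal complement of its fixed space as a direct product of irreducible s-representations.
\item \cite[Theorem~1.2 and end of \S3]{OR} Let $\nu'$ be a parallel subbundle of the normal bundle of $M$ in the sphere. Assume that $\nu'$ contains an irreducible factor as in (b) which is not transitive on its unit sphere. If $A_{\xi(t)}$ has constant eigenvalues for every parallel section $\xi(t)$ of $\nu'$ along any curve, then $M$ is an s-orbit.
\end{enumerate}
\end{thm}

Part (c) rests on Thorbergsson's theorem~\cite{Th}. The next lemma is an infinitesimal form of~\cite[Corollary~3.6]{GO1}.

\begin{lem}\label{lem:tube}
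Let $M=Gp$ be full, irreducible, of dimension at least two, and not an s-orbit. If $a\in\nu$ satisfies $\Lg a\subset\Lg_pa+T$, then $a\in\R p$.
\end{lem}

\Pf Suppose $a\notin\R p$. Let $q=p+\epsilon a$ with $\epsilon>0$ small, and $M'=Gq$. Then $M'$ is full, $G_q\subset G_p$, and the hypothesis gives $T_qM'=T\oplus\Lg_pa$. Therefore $\zeta(gq)=gp$ defines a normal field on $M'$. It is parallel, because $\Lg p\subset T_qM'$, and it is independent of the position vector. If $M'$ were a product, then $d\zeta=-A_\zeta$ would preserve the factors, and the full submanifold $M=\zeta(M')$ would be a product. So $M'$ is irreducible. By Theorem~\ref{thm:known}(a), $M'$ is an orbit of an s-representation under which $\zeta$ is equivariant. Hence $M$ is an s-orbit, a contradiction. \EPf

\begin{lem}\label{lem:split}
Let $M=Gp=M_1\times\cdots\times M_s$ be full in $V=V_1\oplus\cdots\oplus V_s$. Then each $V_j$ is invariant under $G$ and under every skew-symmetric map commuting with $G$.
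\end{lem}

\Pf Since $|x|$ is constant on $M$, so is each $|x_i|$. Thus $\langle Zx,x_i\rangle=0$ for $Z\in\Lg$ and $x\in M$. Changing only $x_j$, where $j\neq i$, we get $\langle Z(x_j-x_j'),x_i\rangle=0$, and $ZV_j\perp V_i$ by fullness. If $Z$ instead commutes with $G$, then $\langle Zx,x_i\rangle$ is $G$-invariant, hence constant on $M$, and we conclude in the same way. \EPf

\subsection{Linear spaces of symmetric endomorphisms}

The first step in the following proof is the perturbation argument familiar from generic coadjoint stabilizers~\cite{DV}.

\begin{lem}\label{lem:roots}
Let $S$ be a linear space of symmetric endomorphisms of a Euclidean space, and let $\xi\in S$ be such that its centralizer $\La$ in $S$ has minimal dimension. Then $\La$ is Abelian, and there is a decomposition $S/\La=\bigoplus_\alpha S_\alpha$, indexed by finitely many ``roots'' $\alpha\in\La^*$, such that
\[ [a,\eta]=\alpha(a)[\xi,\eta]\qquad\mbox{for all $a\in\La$, $\eta\in S_\alpha$.} \]
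\end{lem}

\Pf Let $a\in\La$ and $\eta\in S$. The centralizers of $\xi+t\eta$ have constant dimension for small $t$, so there is a smooth curve $a(t)$ in $S$ with $a(0)=a$ and $[\xi+t\eta,a(t)]=0$. Differentiation gives $[a,\eta]=[\xi,a'(0)]\in[\xi,S]$. If $\eta\in\La$, then $[a,\eta]$ lies in both the kernel and the image of the diagonalizable map $\ad\xi$, so it vanishes.

Now $D_a=(\ad\xi)^{-1}\ad a$ is a well-defined endomorphism of $S/\La$. The projection along the kernel of $\ad\xi$ embeds $S/\La$ into the image of $\ad\xi$ in the space of all endomorphisms, and it commutes with $\ad\La$. On that image the maps $(\ad\xi)^{-1}\ad a$ are simultaneously diagonalizable over $\R$. Hence so are their restrictions $D_a$. \EPf

\section{Isometries fixing the normal space}

We call $(G,H,p)$ a \emph{triple} if $H$ is a compact subgroup of $O(V)$ which normalizes $G$, is normalized by $G_p$, and fixes $\nu$ pointwise. Write
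\[ V=V^+\oplus V^-,\qquad \Lg=\Lg^+\oplus\Lg^-, \]
where the first summands are the fixed spaces of $H$ and the second are their orthogonal complements. Then $p\in\nu\subset V^+$, $\Lg^+V^\pm\subset V^\pm$ and $\Lg^-V^+\subset V^-$. It follows that
\[ V^-=\Lg^-p,\qquad V^+=\nu\oplus T^+,\qquad\mbox{where } T^+=\Lg^+p. \]
The \emph{co-index} of the triple is $k=\dim T^+=\dim\Lg/(\Lg_p+\Lg^-)$.

Since $G_p$ preserves $V^+$, the space $\Lg_p\cap\Lg^-$ annihilates $V^+$. So for each $v\in V^+$ we can define $F_v\in\mathrm{End}(V^-)$ by
\[ F_v(Xp)=Xv\qquad(X\in\Lg^-). \]
We have $F_p=\mathrm{id}$, and $F_\xi=-A_\xi|_{V^-}$ is symmetric for $\xi\in\nu$.

\begin{lem}
For $u$, $v\in V^+$, $X$, $Y\in\Lg^-$ and $Z\in\Lg^+$,
\begin{align}
\mu(u,v)([X,Y])&=\langle(F_v^tF_u-F_u^tF_v)Xp,Yp\rangle,\label{ricci}\\
F_{Zv}&=[Z,F_v]+F_vF_{Zp},\label{codazzi}\\
\tr F_{Zp}&=0.\label{trace}
\end{align}
\end{lem}

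\Pf Both sides of~(\ref{ricci}) equal $\langle Xu,Yv\rangle-\langle Xv,Yu\rangle$. Since $[Z,X]\in\Lg^-$,
\[ XZv=ZXv-[Z,X]v=ZF_vXp-F_v(ZXp-XZp), \]
which is~(\ref{codazzi}). Finally, $F_{Zp}Xp=ZXp-[Z,X]p$, so $\tr F_{Zp}$ is the trace of $Z$ on $V^-$ minus the trace of $\ad Z$ on $\Lg^-/(\Lg_p\cap\Lg^-)$. Both vanish by skew-symmetry. \EPf

The triple is \emph{generated} if $\Lg=\Lg^-+[\Lg^-,\Lg^-]$ and $M$ is full. In this case $F$ is injective, because $F_v=0$ means that $G$ fixes $v$. Moreover $\mu(u,v)$ vanishes on $\Lg^-$ for $u$, $v\in V^+$, so~(\ref{ricci}) yields the basic equivalence
\begin{equation}\label{key}
\sum_i\mu(\xi_i,\eta_i)=0\iff\sum_i[F_{\xi_i},F_{\eta_i}]=0\qquad(\xi_i,\eta_i\in\nu).
\end{equation}

For a generated triple, write $M=M_1\times\cdots\times M_s$ with $M_j$ irreducible and full in $V_j$, and $p=\sum p_j$. By Lemma~\ref{lem:split}, $V_j$ is the span of $Gp_j$. It is $H$-invariant since $p_j\in\nu$. If $\xi$ is normal to $M_j$ in $V_j$, then $F_\xi$ is symmetric with image in $T_{p_j}M_j$. Since $F$ is injective, a one-dimensional factor must be a round circle. Thus factors which are not s-orbits have dimension at least two, and Lemma~\ref{lem:tube} applies to them.

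\begin{lem}\label{lem:sfactor}
Suppose the triple is generated and $M_1$ is an s-orbit. If $Y\in\mathfrak{so}(V)$ commutes with $G$ and $H$, then $\exp Y$ preserves $M_1$.
\end{lem}

\Pf By Lemma~\ref{lem:split} we may assume that $Y$ vanishes on $V_1^\perp$. Write $Yp=\xi+Zp$ with $\xi\in\nu\cap V_1$ and $Z\in\Lg^+$. Since $Y$ commutes with $G$, it suffices to prove $\xi=0$. The map $F_{Yp}=Y|_{V^-}$ is skew-symmetric, so by~(\ref{codazzi})
\[ 0=\tr(F_\xi F_{Yp})=\tr F_\xi^2+\tr F_{Z\xi}. \]
By~(\ref{trace}), $\tr F_v=-\langle v,\eta\rangle$ for $v\in V^+\cap V_1$, where $\eta$ is the trace over $V^-\cap V_1$ of the second fundamental form $\mathrm{II}$ of $M_1$. Hence $\tr F_\xi^2=\mu(\xi,\eta)(Z)$.

Choose a Cartan subspace $\Lt$ of the s-representation on $V_1$ containing $p_1$ and $\xi$. The shape operators in the directions of $\Lt$ commute and preserve $V^-\cap V_1$. A common eigenvector $e$ lies in a sum $\Lp_\alpha+\Lp_{2\alpha}$ of restricted root spaces, so $\mathrm{II}(e,e)\in\Lt$. Therefore $\eta\in\Lt$ and $[F_\xi,F_\eta]=0$. By~(\ref{key}), $\mu(\xi,\eta)=0$. We get $F_\xi=0$, and so $\xi=0$. \EPf

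\section{Estimates for generated triples}\label{sec:gen}

Throughout this section, $(G,H,p)$ is a generated triple of co-index $k$, and none of the $s$ irreducible factors of $M$ is an s-orbit. Let $h$ be the cohomogeneity of $G$ on $V$. Let $Q$ be the image in $SO(V^+)$ of the identity component of the centralizer of $H$ in $G$. Its Lie algebra $\Lq$ is the restriction of $\Lg^+$ to $V^+$.

\subsection{The cohomogeneity}

\begin{prop}\label{prop:cohom}
We have $h\leq2k+s$. In particular, if $s=1$ then $k\geq1$.
\end{prop}

\Pf Identify $\nu$ with $S=F(\nu)$. A generic $\xi\in\nu$ satisfies the hypothesis of Lemma~\ref{lem:roots} and is regular for the slice representation. By~(\ref{key}), $\La$ is the kernel of $\mu(\xi,\cdot)$ on $\nu$. The space
\[ \Sigma=\nu\cap(\Lg_p\xi)^\perp=\{\eta\in\nu:\mu(\xi,\eta)|_{\Lg_p}=0\} \]
has dimension $h$ and contains $\La$. The map $\mu(\xi,\cdot)$ embeds $E=\Sigma/\La$ into the annihilator of $\Lg_p+\Lg^-$, so $\dim E\leq k$.

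Choose roots $\alpha_1,\ldots,\alpha_m$, with $m\leq\dim E$, such that the projection of $E$ to $S_{\alpha_1}\oplus\cdots\oplus S_{\alpha_m}$ is injective. Let $a\in\La$ be annihilated by these roots. We claim that
\begin{equation}\label{claim}
\Lg a\subset\Lg_pa+T.
\end{equation}
Take $\eta\in\nu$ orthogonal to $\Lg_pa$, write its class in $\nu/\La$ as $\sum\eta_\alpha$, and put $\eta'=\sum\alpha(a)\eta_\alpha$. By Lemma~\ref{lem:roots} and~(\ref{key}), $\mu(\xi,\eta')=\mu(a,\eta)$. This form vanishes on $\Lg_p$, so $\eta'\in E$. But $\eta'$ has no component in any $S_{\alpha_i}$, so $\eta'=0$. Thus $\eta\perp\Lg a$, proving the claim.

Projecting~(\ref{claim}) to each $V_j$ and applying Lemma~\ref{lem:tube}, we obtain $a\in\sum_j\R p_j$. Therefore $\dim\La\leq m+s$ and
\[ h=\dim\La+\dim E\leq m+s+\dim E\leq 2k+s. \]
If $s=1$ and $k=0$, then $M$ would be a round sphere, which is an s-orbit. \EPf

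\subsection{Principal orbits}

\begin{prop}\label{prop:princ}
If $s=1$, $k\geq2$ and $\Lg_pV^+=0$, then $\codim M\leq2k$.
\end{prop}

\Pf Suppose not. In the preceding proof we then have $\Sigma=\nu$, $h=2k+1$, $m=\dim E=k$ and $\dim\La=k+1$. So $\alpha_1,\ldots,\alpha_k$ are linearly independent, they are all the roots, and each $S_{\alpha_i}$ is spanned by the class of one vector $\eta_i\in\nu$. The map $Z\mapsto Zp$ is injective on $\Lq$, and the forms $\mu(\xi,\eta_i)$ are a basis of $\Lq^*$. Let $Z_1,\ldots,Z_k$ be the dual basis, and put $\omega_l=\langle Z_l\,\cdot,\cdot\rangle$ on $\nu$.

We first determine the $\omega_l$. By~(\ref{key}),
\[ [F_{\eta_i},F_{\eta_j}]=\sum_l\omega_l(\eta_i,\eta_j)[F_\xi,F_{\eta_l}]. \]
Bracketing with $F_a$, where $a\in\ker\alpha_i\cap\ker\alpha_j$, we find
\[ \sum_l\omega_l(\eta_i,\eta_j)\,\alpha_l(a)\,(\ad F_\xi)^2F_{\eta_l}=0. \]
The operators in this sum are linearly independent, so $\omega_l(\eta_i,\eta_j)=0$ for $l\neq i$, $j$. Thus $\omega_l$ vanishes on the hyperplane $\La+\sum_{i\neq l}\R\eta_i$. It is therefore the wedge product of an extension of $\alpha_l$ with a form defining that hyperplane. These $2k$ linear forms are independent and vanish at $p$. Hence
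\[ \nu=\R p\oplus P_1\oplus\cdots\oplus P_k, \]
where the $P_l$ are planes and $\omega_l$ is the pull-back of an area form on $P_l$.

Next we show that $\Lq$ is Abelian. Take arbitrary nonzero $\xi_l\in P_l$ and let $\Lb$ be the span of $p,\xi_1,\ldots,\xi_k$. By~(\ref{key}), $F(\Lb)$ is Abelian. So $\Lg^-$ has a basis of elements $X$ such that $Xp$ is zero or a common eigenvector of $F(\Lb)$, and each such $X$ annihilates a hyperplane of $\Lb$. The bracket of two of them annihilates a subspace of codimension two of $\Lb$, and so does its $\Lg^+$-component. As the triple is generated, $\Lq$ is spanned by elements of rank at most two on $\Lb$.

If $Z=\sum c_lZ_l\neq0$, then $Zp$ is a nonzero tangent vector, and the normal components of the $Z\xi_l$ with $c_l\neq0$ are linearly independent. So only multiples of the $Z_i$ can have rank at most two on $\Lb$, and consequently every $Z_i$ does. For $l\neq i$ the vector $Z_i\xi_l$ is tangent, so it is a multiple of $Z_ip$. Since $\xi_l$ was arbitrary,
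\[ Z_i\zeta=-A_\zeta Z_ip=\gamma_i(\zeta)Z_ip\qquad(\zeta\in P_l,\ l\neq i) \]
for a linear form $\gamma_i$. Let $i$, $j$, $l$ be distinct. By symmetry of the shape operators, either $Z_ip\perp Z_jp$ or $\gamma_i=\gamma_j$ on $P_l$. In both cases
\[ \langle[Z_i,Z_j]\zeta,\zeta'\rangle=\langle Z_i\zeta,Z_j\zeta'\rangle-\langle Z_j\zeta,Z_i\zeta'\rangle=0\qquad(\zeta,\zeta'\in P_l). \]
So $[Z_i,Z_j]$ has no $Z_l$-component. Thus $Z_i$ and $Z_j$ span a subalgebra of the compact Lie algebra $\Lq$, and hence they commute.

A vector of $V^+$ annihilated by $\Lq$ is normal and satisfies~(\ref{claim}). By Lemma~\ref{lem:tube} it is a multiple of $p$, hence zero. So $V^+$, which has dimension $3k+1$, is an orthogonal sum of $\Lq$-invariant planes. In each plane choose a line containing the component of $p$, and let $\Lb'$ be the sum of these lines. Then $p\in\Lb'$ and $\mu(\Lb',\Lb')=0$. It follows that $\Lb'\subset\nu$ and that $\Lb'$ projects to at most a line in each $P_l$. This gives $(3k+1)/2\leq k+1$, contrary to $k\geq2$. \EPf

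\subsection{Arbitrary orbits}

Assume $s=1$. Let $R$ be the identity component of the kernel of the action of $Q$ on the $k$-dimensional manifold $Qp$. Let $U$ be the orthogonal complement in $V^+$ of the fixed space of $R$. Then $U$ is $Q$-invariant and orthogonal to $Qp$, so $U\subset\nu\cap p^\perp$. Further, $\Lambda(\Lg)$ preserves $U$ and $\Lambda(\Lg)|_U=\Lq|_U$.

Let $g(t)$ be a curve in $G$. A normal field $g(t)\xi(t)$ along $g(t)p$ is parallel if and only if $\xi'=-\Lambda(g^{-1}g')\xi$. For such a field,
\begin{equation}\label{transport}
\xi(0)\in U\implies\xi(t)\in Q\,\xi(0).
\end{equation}
Since $G_p^0$ acts on $V^+$ through $Q$, the restricted normal holonomy group acts on $U$ as a subgroup of $Q|_U$. On the other hand,~(\ref{ricci}) and the Ricci equation show that the normal curvature endomorphism of the pair $Xp$, $Yp$ is $-\Lambda([X,Y])$ for $X$, $Y\in\Lg^-$, and these maps span $\Lambda(\Lg)$. So the subgroup is all of $Q|_U$. By Theorem~\ref{thm:known}(b),
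\[ U=U_1\oplus\cdots\oplus U_e,\qquad Q|_U=\Phi_1\times\cdots\times\Phi_e, \]
where $\Phi_j$ acts on $U_j$ as an irreducible s-representation.

\begin{lem}\label{lem:trans}
Each $\Phi_j$ is transitive on the unit sphere of $U_j$.
\end{lem}

\Pf Let $U'$ be the sum of the $U_j$ for which this fails, let $\Phi$ be the product of the corresponding groups, and suppose $U'\neq0$. We shall show that the spectrum of $F_\xi$, for $\xi\in U'$, is constant on $\Phi$-orbits. It suffices to work near a vector $\xi$ for which the number of distinct eigenvalues is maximal, since these are dense.

Let $\Lt\subset U'$ be a Cartan subspace containing $\xi$. For $g\in\Phi$ near the identity, let $\Pi_g$ be a smooth family of eigenprojections of $F_{g\xi}$, say of rank $m$. By~(\ref{key}), $F(g\Lt)$ is Abelian. By maximality, $F_{gt}\Pi_g=\beta_g(t)\Pi_g$ for all $t\in\Lt$, where $\beta_g\in\Lt^*$. Differentiate $m\beta_g(t)=\tr(\Pi_gF_{gt})$ along a curve with $\dot g=Zg$, $Z\in\Lg^+$. The term containing $\dot\Pi_g$ vanishes because $F_{gt}$ commutes with $\Pi_g$. Using~(\ref{codazzi}), we get
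\begin{equation}\label{beta}
m\dot\beta_g(t)=\tr(\Pi_gF_{\dot gt})=\beta_g(t)\tr(\Pi_gF_{Zp}).
\end{equation}
Hence $\beta_g=\phi(g)\beta_1$ for a smooth function $\phi$, and we may assume $\beta_1\neq0$.

Every factor of $U'$ has rank at least two, so there is $b\in\ker\beta_1$ with nonzero components in all factors. Let $\mathfrak m$ be the orthogonal complement of the isotropy algebra of $b$ in the Lie algebra of $\Phi$. It is the sum of the restricted root spaces with $\alpha(b)\neq0$. If $Y$ lies in one of them, then $Y\ker\alpha=0$. So for $\dot g=gY$, the first equality in~(\ref{beta}) shows that $\dot\beta_g$ is a multiple of $\alpha$. It also vanishes at $b$, so it is zero. Thus $\phi$ is annihilated by the left-invariant fields in $\mathfrak m$. These generate the Lie algebra of $\Phi$: the orthogonal complement of $\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal annihilating $b$, hence annihilating the span $U'$ of $\Phi b$. So $\phi$ is constant, as desired.

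For $\xi\in U'$ we have $\Lg^+\xi\subset\nu$, so $A_\xi$ vanishes on $T^+$. Therefore the spectrum of $A_\xi$ is also constant on $\Phi$-orbits. The group $G_p$ normalizes $Q$ and $R$, so it preserves $U'$. By~(\ref{transport}), $U'$ extends to a parallel subbundle satisfying the hypotheses of Theorem~\ref{thm:known}(c). Then $M$ is an s-orbit, a contradiction. \EPf

\begin{prop}\label{prop:codim}
If $s=1$, then $\codim M\leq k^2+k+1$.
\end{prop}

\Pf By Lemma~\ref{lem:trans}, each $\Phi_j$ is one of $SO(m)$, $U(m)$, $Sp(m)Sp(1)$, $Spin(9)$. The image $R_j$ of $R$ in $\Phi_j$ is a non-trivial connected normal subgroup. It is not transitive on the sphere, for otherwise every $a\in U_j$ would satisfy the hypothesis of Lemma~\ref{lem:tube}. So $(\Phi_j,R_j)$ is $(U(m),U(1))$ or $(Sp(m)Sp(1),Sp(1))$ with $m\geq2$. In both cases $3\dim R_j\leq\dim\Phi_j/R_j$.

Since $R$ is faithful on $U$ and $Q/R$ maps onto $\prod_j\Phi_j/R_j$, we obtain $3\dim R\leq\dim Q/R$. Also $\dim Q/R\leq k(k+1)/2$, as $Q/R$ acts almost effectively and isometrically on $Qp$. Now Proposition~\ref{prop:cohom} gives
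\[ \codim M\leq h+\dim Q_p\leq 2k+1+\tfrac23k(k+1)-k<k^2+k+2, \]
which proves the proposition. \EPf

\section{The proof of Theorem~\ref{thm:main}}

If $H$ is trivial, then $k=\dim M\geq2$ and $V_0=V$, and there is nothing to prove. Assume that $H$ is non-trivial, and consider the triple $(K^0,H,p)$.

\subsection{Reduction to a generated triple}

Put $\Ll=\Lk^-+[\Lk^-,\Lk^-]$. Its orthogonal complement in $\Lk$ is
\[ \mathfrak c=\{Z\in\Lk^+:[Z,\Lk^-]=0\}, \]
which is an ideal. So $\Ll$ is an ideal too. The corresponding connected subgroups $L$ and $C$ commute, $C$ commutes with $H$, and $K^0=CL$. The group $L$ is closed, because the center of $\Ll$ is the sum of the images of the center of $\Lk$ under the maps $1-\mathrm{Ad}_x$, $x\in H$, and hence is tangent to a torus.

An $L$-invariant subspace of $V^+$ is annihilated by $\Lk^-$, and so it is fixed by $L$. Conversely, $V^L$ is orthogonal to $\Lk^-p=V^-$, and it is invariant under $K=K^0K_p$. Therefore $V_0=V^L$. Write $p=p_0+p'$ with $p_0\in V_0$ and $p'\in V_0^\perp$. The span of $Lp'-p'$ is $L$-invariant and contains $V^-$, so by the same remark it equals $V_0^\perp$. Thus $(L,H,p')$ is a generated triple in $V_0^\perp$. Its co-index is
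\[ k'=k-\delta,\qquad\mbox{where }\delta=\dim M-\dim Lp. \]

Write $Lp'=M_1\times\cdots\times M_s$ with $M_j$ irreducible and full in $V_j$. By Lemma~\ref{lem:split}, $C$ preserves each $V_j$. If some $M_j$ were an s-orbit, then $C$ would preserve it by Lemma~\ref{lem:sfactor}. It would then be an extrinsic factor of $M=CLp$, and so equal to $M$, which is excluded. Hence section~\ref{sec:gen} applies to $(L,H,p')$.

Put $k_j=\dim\,(T_{p_j}M_j)^H$, so that $\sum k_j=k'$. Repeat the construction above with the group of all orthogonal maps of $V_j$ that preserve $M_j$. This produces groups $\hat H\supset H|_{V_j}$ and $\hat L$. Since $\Lk^-$ is spanned by the elements $X-\mathrm{Ad}_xX$ with $X\in\Ll$ and $x\in H$, we have $\hat L\supset L|_{V_j}$. So $(\hat L,\hat H,p_j)$ is a generated triple with orbit $M_j$ and co-index at most $k_j$. By Propositions~\ref{prop:cohom} and~\ref{prop:codim},
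\begin{equation}\label{factors}
k_j\geq1,\qquad\dim V_j-\dim M_j\leq k_j^2+k_j+1.
\end{equation}

\subsection{Parts (a) and (b)}

By~(\ref{factors}), $1\leq s\leq k'\leq k$. If $k=1$, then $\delta=0$, so $M=Lp$ and fullness gives $V_0=0$. In general,
\[ \codim M\leq\dim V_0+\sum_j(k_j^2+k_j+1)\leq\dim V_0+k^2+k+1. \]

\subsection{Parts (c) and (d)}

Suppose first that $\delta=0$. Then $M=Lp$, $V_0=0$ and $s=1$. By Proposition~\ref{prop:cohom}, the cohomogeneity of $L$, and so that of $K$, is at most $2k+1$. If $M$ is a principal orbit of $K$, then $K_p=H$ fixes $V^+$, and Proposition~\ref{prop:princ} gives $\codim M\leq2k$ for $k\geq2$.

Suppose now that $\delta\geq1$. By Proposition~\ref{prop:cohom}, the cohomogeneity of $L$ on $V$ is at most
\[ \dim V_0+2k'+s\leq\dim V_0+3(k-1). \]
That of $K$ is strictly smaller. Otherwise $L$ and $K^0$ would have the same generic orbits, and by continuity the same orbits, whereas $Lp\neq M$. So it is at most $3k-4+\dim V_0$. This proves (c) and (d), since the codimension of a principal orbit is the cohomogeneity. \EPf

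\section{The proof of Theorem~\ref{thm:sharp}}

The upper bounds are in Theorem~\ref{thm:main}, so we need only give examples. Each of them is a principal orbit, so $H=K_p$ and $k=\dim V^H-\codim M$.

\begin{eg}
Let $m=2$ or $3$ and $n\geq m+2$. Let $K=O(n)$ act diagonally on $(\R^n)^m$, and put
\[ M=\{(x_1,\ldots,x_m):\langle x_i,x_j\rangle=i\,\delta_{ij}\}. \]
The codimension is $m(m+1)/2$. At a point of $(\R^m)^m$ we have $H=O(n-m)$, and $V^H=(\R^m)^m$ is the fixed space of $\mathrm{diag}(I_m,-I_{n-m})$. Thus $(k,\codim M)$ is $(1,3)$ or $(3,6)$. The first of these appears in~\cite{GO1}.
\end{eg}

\begin{eg}
Let $Sp(1)^3$ act on $\mathbb H^3$ by $(x,y,z)\mapsto(q_1x\bar q_2,\,q_2y\bar q_3,\,q_3z\bar q_1)$. The orbit of $p=(1,2,3i)$ is
\[ M=\{|x|=1,\ |y|=2,\ |z|=3,\ \mathrm{Re}(xyz)=0\}. \]
Here $H$ is the diagonal circle, and $V^H=\C^3$ is the fixed space of conjugation by $i$. Thus $(k,\codim M)=(2,4)$.
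\end{eg}

\begin{eg}
Let $n\geq3$, $s\geq1$ and $m\geq0$, with $s+m\geq2$. Fix distinct small numbers $\epsilon_1,\ldots,\epsilon_m>0$. Let $M\subset(\C^n)^s\oplus\C^m$ consist of the points
\[ (z_1,\ldots,z_s,\epsilon_1w,\ldots,\epsilon_mw^m)\quad\mbox{with}\quad|w|=1,\quad|z_j|=j+1,\quad z_j^tz_j=w. \]
The numbers $|z_j|$ and $z_j^tz_j$ determine the Gram matrix of the real and imaginary parts of $z_j$, which is nondegenerate. So $M$ is an orbit of $O(n)^s\times U(1)$, where $u\in U(1)$ multiplies each $z_j$ by $u$ and the $l$-th coordinate of $\C^m$ by $u^{2l}$. Its codimension is $3s-1+2m$. At a point with all $z_j\in\C^2$ we have $H=O(n-2)^s$, and $V^H=(\C^2)^s\oplus\C^m$ is the fixed space of $\mathrm{diag}(I_2,-I_{n-2})$ acting on every $\C^n$. Thus $k=s+1$ and $\codim M=3k-4+2m$.
\end{eg}

It remains to check the hypotheses. In each example the barycenter of $M$ is the origin. The operator $B=\int_Mxx^t$ is positive definite, and its eigenspaces are the displayed summands $\R^n$, $\mathbb H$, $\C^n$ or $\C$, which are irreducible under $K^0$. In particular $M$ is full.

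An extrinsic splitting of $M$ would be invariant under $B$, and under $K^0$ by Lemma~\ref{lem:split}. So it would come from a partition of the summands. This is ruled out by the orthogonality relations in the first example, by the equation $\mathrm{Re}(xyz)=0$ in the second, and by the common parameter $w$ in the third. Hence $M$ is irreducible. It is not an s-orbit, since the s-representation would be irreducible and $B$ would be scalar. Finally, the description of $V^H$ shows that $V_0=0$ in the first two examples and $V_0=\C^m$ in the third. \EPf

\section{The proof of Theorem~\ref{thm:rank}}

Let $M$ be the isotropy orbit of $p\in\Lp$, where $\Lg=\Lk+\Lp$ corresponds to an irreducible symmetric space of noncompact type and rank $q$. We may assume $q\geq2$, and that $p$ lies in the closed positive chamber of a Cartan subspace $\La$. The rank $r$ of $M$ is the number of simple restricted roots $\alpha_1,\ldots,\alpha_q$ that do not vanish at $p$~\cite{BCO}.

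Let $\sigma$ realize the co-index, which we now denote by $k$. By~\cite[Lemma~6.2]{GO1} and duality, $\sigma$ extends to an automorphism $\tau$ of $\Lg$ with $\tau^2=1$ that commutes with the Cartan involution. As $\La\subset\nu_pM$, $\tau$ preserves each restricted root space $\Lg_\alpha$, and
\[ k=\sum_{\alpha(p)>0}\dim\,(\Lg_\alpha)^\tau. \]

Choose eigenvectors $E_i\in\Lg_{\alpha_i}$ of $\tau$, and let $\chi$ be the $\pm1$-valued character of the root lattice with $\tau E_i=\chi(\alpha_i)E_i$. Let $\Delta$ be the system of indivisible roots. We claim that $\chi(\alpha)$ is an eigenvalue of $\tau$ on $\Lg_\alpha$ for every positive $\alpha\in\Delta$. If $\alpha$ is not simple, some simple reflection maps it to a positive root $\beta=\alpha-m\alpha_i$ with $m>0$. By $\mathfrak{sl}_2$-theory, $(\ad E_i)^m:\Lg_\beta\to\Lg_\alpha$ is an isomorphism, and the claim follows by induction on the height. Therefore $k$ is at least the number of roots in
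\[ \Delta_0=\{\alpha\in\Delta:\chi(\alpha)=1\} \]
that are positive at $p$.

Either $\Delta_0=\Delta$, or $\Delta_0$ is the root system of the fixed algebra of an inner involution of a complex simple Lie algebra. The list of these~\cite[Ch.~X]{He} shows that one can choose at most two irreducible components of $\Delta_0$ whose ranks add up to at least $q-1$, with the single exception of $4A_1\subset D_4$. The roots vanishing at $p$ span a space of dimension $q-r$. So in the exceptional case $k\geq r\geq\lfloor r^2/4\rfloor$, as $r\leq4$.

In the other cases, let $r_1$, $r_2$ be the numbers of simple roots of the chosen components that do not vanish at $p$, with $r_2=0$ if there is only one component. Then $r_1+r_2\geq(q-1)-(q-r)=r-1$. Take two such simple roots in one component, possibly equal. The sum of the simple roots along the path joining them in its Dynkin diagram is a root which is positive at $p$, and different pairs give different roots. Hence
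\[ k\geq\binom{r_1+1}2+\binom{r_2+1}2\geq\left\lfloor\frac{r^2}4\right\rfloor. \]

For the equality, take the $SO(r+1)$-orbit of a diagonal matrix with distinct entries in the space of traceless symmetric matrices. It has rank $r$. Let $a+b=r+1$ and $|a-b|\leq1$. Conjugation by $\mathrm{diag}(I_a,-I_b)$ fixes the normal space, and its fixed space in the tangent space has dimension $\binom a2+\binom b2=\lfloor r^2/4\rfloor$. \EPf

\begin{thebibliography}{GOT}

\bibitem[BCO]{BCO} J. Berndt, S. Console and C. Olmos, \emph{Submanifolds and holonomy}, 2nd ed., CRC Press, 2016.

\bibitem[DV]{DV} M. Duflo and M. Vergne, \emph{Une propri\'et\'e de la repr\'esentation coadjointe d'une alg\`ebre de Lie}, C. R. Acad. Sci. Paris \textbf{268} (1969), 583--585.

\bibitem[Fe]{Fe} D. Ferus, \emph{Symmetric submanifolds of Euclidean space}, Math. Ann. \textbf{247} (1980), 81--93.

\bibitem[GL]{GL} C. Gorodski and A. Lytchak, \emph{On orbit spaces of representations of compact Lie groups}, J. Reine Angew. Math. \textbf{691} (2014), 61--100.

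\bibitem[GO1]{GO1} C. Gorodski and C. Olmos, \emph{Almost symmetric submanifolds}, arXiv:2509.23301.

\bibitem[GO2]{GO2} C. Gorodski and C. Olmos, \emph{Inhomogeneous almost symmetric submanifolds}, arXiv:2601.07564.

\bibitem[GOT]{GOT} C. Gorodski, C. Olmos and R. Tojeiro, \emph{Copolarity of isometric actions}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1585--1608.

\bibitem[He]{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[O1]{O1} C. Olmos, \emph{The normal holonomy group}, Proc. Amer. Math. Soc. \textbf{110} (1990), 813--818.

\bibitem[O2]{O2} C. Olmos, \emph{Homogeneous submanifolds of higher rank and parallel mean curvature}, J. Differential Geom. \textbf{39} (1994), 605--627.

\bibitem[OR]{OR} C. Olmos and R. Ria\~no-Ria\~no, \emph{Normal holonomy and rational properties of the shape operator}, arXiv:1702.01328.

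\bibitem[Th]{Th} G. Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. \textbf{133} (1991), 429--446.

\end{thebibliography}

\end{document}
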